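# The Dirichlet problem for equations in composition form with arbitrary t‑independent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton and Mayboroda solved the $L^2$ Dirichlet problem for $\operatorname{div}A^*\nabla(a\operatorname{div}A\nabla u)=0$ assuming De Giorgi–Nash–Moser estimates and the well-posedness of four second-order regularity problems. We prove that the $L^p$ problem is well posed for $2<p<p_0$ with none of these assumptions, for every complex $t$-independent elliptic system. At $p=2$ this is false, but one solvability assumption suffices. On the way we prove the estimate "$S\lesssim N$" for all complex $t$-independent elliptic systems and $p$ near 2.

## 1. Results

Let $n,m\ge1$. Solutions are $\mathbb C^m$-valued functions on $\mathbb R^{n+1}_+=\{(x,t):t>0\}$. A complex matrix function $A$ is *elliptic* if it is measurable, independent of $t$, and
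$$\operatorname{Re}\langle A\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|.$$
Let $A,B$ be elliptic of size $m(n+1)$, let $a$ be elliptic of size $m$, and put $L_A=-\operatorname{div}A\nabla$. As in [BM], a solution of
$$L_{B^*}\,a\,L_Au=0\tag{1.1}$$
is a function $u\in H^1_{loc}$ such that $w=aL_Au$ lies in $H^1_{loc}$ and $L_{B^*}w=0$.

Write $\xi=(\xi_\perp,\xi_\parallel)$ for the $t$- and $x$-components, and $\nabla_Au=((A\nabla u)_\perp,\nabla_xu)$. Let $X^p$ be the space of $f\in L^p(\mathbb R^n)$ such that $f_\parallel$ is a gradient. We denote averages by $\operatorname{av}$ and balls of $\mathbb R^n$ by $\mathbb B$, and set
$$NF(x)=\sup_{t>0}\Big(\operatorname{av}_{\mathbb B(x,t)\times(t,2t)}|F|^2\Big)^{1/2},\qquad SF(x)=\Big(\iint_{|y-x|<t}|F|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.$$
We say that $(D)_p$ is *well posed* if for each $f\in X^p$ there is a solution of (1.1), unique modulo constants, with $N\nabla u\in L^p$ and $\nabla_Au(\cdot,t)\to f$ in $L^p$ as $t\to0$, and if this solution satisfies
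$$\|N\nabla u\|_p+\|S(t\partial_t\nabla u)\|_p+\|S(tL_Au)\|_p\le C_p\|f\|_p .$$

### Previous results

Barton and Mayboroda [BM] solved $(D)_2$ for $m=1$, $n\ge2$, $B$ close to $A$ and $a$ almost real. They assume that

* $A$ and $A^*$ satisfy the De Giorgi–Nash–Moser condition, and
* the $L^2$ regularity problems for $L_A$ and $L_{A^*}$ are well posed in both half-spaces.

Their uniqueness statement also assumes $S(tL_Au)\in L^2$. To my knowledge this is still the best result for (1.1); see the survey [BM2]. The second assumption fails for some real matrices [KR].

For the bilaplacian on Lipschitz domains there is an $L^p$ theory [DKV, PV, Sh]. Later work with rough coefficients, such as [BHM], concerns higher-order operators in divergence form, a different class.

### New results

**Theorem 1.** *Let $A$ be any elliptic matrix, let $B=A$, and let $a=a^*$ be elliptic.*

*(a) There are $p_0>2$ and $C$, depending only on $n,m,\Lambda$, such that $(D)_p$ is well posed for $2<p<p_0$, with $C_p=C/(p-2)$.*

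*(b) Suppose that for every $\nabla f\in L^2$ there is some $v$ with $L_Av=0$ in $\mathbb R^{n+1}_+$, $\nabla_xv|_{t=0}=\nabla f$ and $\|N\nabla v\|_2\le C_0\|\nabla f\|_2$. Then $(D)_p$ is also well posed for $2-\varepsilon<p\le2$, for some $\varepsilon>0$.*

*(c) For each $p$ as in (a) or (b), well-posedness persists under sufficiently small $t$-independent $L^\infty$ perturbations of the triple $(A,B,a)$.*

Part (a) is the main result. Parts (b) and (c) contain the theorems of [BM], with fewer hypotheses and a larger uniqueness class. The change of variables of [BM] transfers the theorem to domains above Lipschitz graphs.

**Theorem 2.** *There is $\varepsilon=\varepsilon(n,m,\Lambda)>0$ such that, for $|p-2|<\varepsilon$, every elliptic $M$ and every solution of $L_Mv=0$ in $\mathbb R^{n+1}_+$,*
$$\|S(t\nabla v)\|_p\le C\|Nv\|_p .$$

Hofmann, Kenig, Mayboroda and Pipher [HKMP] proved this estimate for real scalar equations and all $0<p<\infty$, and posed the complex case as an open problem. Theorem 2 settles it for $p$ near 2.

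Two restrictions in Theorem 1(a) cannot be dropped.

**Theorem 3.** *Let $n=m=1$.*

*(a) There is a real elliptic $A$ such that $(D)_2$ is not well posed for $L_{A^*}L_A$.*

*(b) For each $1<p<\infty$ there is a complex elliptic $a$ such that $(D)_p$ is not well posed for $\Delta a\Delta$.*

### Method

We rewrite (1.1) as a second-order system and reduce Theorem 1(a), by duality, to an estimate in $L^q$ with $q<2$. The boundary flux in the Rellich identity has mean zero and is nonnegative up to errors controlled by the data. Since $q/2<1$, its maximal function is then small in $L^{q/2}$. A difference-quotient identity converts this into a nontangential bound, and Theorem 2 closes the estimate.

## 2. Tools

Exponents $p,q$ lie in an interval around 2 that depends only on $n,m,\Lambda$ and is shrunk finitely many times. $N'$ denotes a nontangential maximal function with larger parameters; its $L^p$ norm is comparable to that of $N$. $\mathcal M$ is the uncentered Hardy–Littlewood operator, and $\mathcal M_\rho f=(\mathcal M|f|^\rho)^{1/\rho}$. We write $|\!|\!|f|\!|\!|^2=\int_0^\infty\|f(\cdot,\sigma)\|_2^2\,d\sigma/\sigma$.

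Let $D=\begin{pmatrix}0&\operatorname{div}_x\\-\nabla_x&0\end{pmatrix}$. The closure of its range is $X^2$, and the orthogonal projection $\mathbb P$ onto $X^2$ is bounded on $L^p$. For elliptic $M$, define the elliptic matrix $\hat M$ by $\hat M\nabla_MW=(\partial_tW,(M\nabla W)_\parallel)$. Then $L_MW=0$ reads $(\partial_t+D\hat M)\nabla_MW=0$.

We use the following known results.

**(F1)** [AKM, AAM]. If $\mathsf B$ is elliptic, then $D\mathsf B$ is bisectorial and has a bounded holomorphic functional calculus on $L^2$. The resolvents $R_\sigma=(1+i\sigma D\mathsf B)^{-1}$ satisfy $L^2$ off-diagonal bounds of every order, and $|\!|\!|(R_\sigma-R_{-\sigma})f|\!|\!|\lesssim\|f\|_2$.

**(F2)** [AS], [AM, Theorem 1.1, Corollary 1.2]. For $p$ near 2, the spectral projections $\chi^\pm(D\hat M)$ split $X^p=\mathcal H^p\oplus\mathcal H^p_-$. They are uniformly bounded and depend continuously on $M\in L^\infty$. The solutions of $L_MW=0$ with $N\nabla W\in L^p$ are exactly those with $\nabla_MW(t)=e^{-tD\hat M}h$ for some $h\in\mathcal H^p$. This function lies in $C_0([0,\infty);L^p)\cap C^\infty((0,\infty);L^p)$, and
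$$\|N\nabla W\|_p\approx\|S(t\partial_t\nabla W)\|_p\approx\|h\|_p .$$
The space $\mathcal H^p_-$ plays the same role in the lower half-space.

In particular, the spaces $\mathcal H^p$ form a complex interpolation scale, and $\mathcal H^p\cap\mathcal H^2$ is dense in $\mathcal H^p$.

**(F3)** [Šn]. If an operator between two complex interpolation scales is bounded below, or invertible, at an interior parameter, then the same holds at nearby parameters, with quantitative bounds.

**(F4)** [A]. The square function $S_\alpha$ over the cones $|y-x|<\alpha t$ satisfies $\|S_\alpha F\|_q\lesssim\alpha^{n/q}\|SF\|_q$ for $\alpha\ge1$, $q\le2$.

**Interior estimates.** Let $u$ solve (1.1), $w=aL_Au$, and let $\eta$ be a cutoff at scale $r$. Test $L_Au=a^{-1}w$ with $\eta^4w$ and use Caccioppoli's inequality for $w$. This gives $\|\eta^2w\|_2\lesssim r^{-1}\|\eta\nabla u\|_2$, as in [BM]. By difference quotients, $t$-derivatives of solutions are solutions.

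Let $(\Xi,\mathcal N)$ be either $(|\nabla u|+t^2|\nabla w|,\ N'\nabla u)$, or $(|v|+|t^{k+1}\partial_t^k\nabla v|,\ N'v)$ with $L_Mv=0$. The inequalities of Caccioppoli and Meyers, and Sobolev's inequality in $t$, give $p_1>2$ such that
$$\Big(\operatorname{av}_{\mathbb B(x,Ks)}\sup_{s\le t\le3s}\Xi(\cdot,t)^{p_1}\Big)^{1/p_1}\le C_{k,K}\inf_{\mathbb B(x,Ks)}\mathcal N\qquad(K\ge2).\tag{2.1}$$
Suppose $\mathcal N\in L^p$ with $p<p_1$. Then $\sup_t\|\Xi(\cdot,t)\|_p\lesssim\|\mathcal N\|_p$, and
$$\|\Xi(\cdot,t)\|_{L^{p_1}(\mathbb B(0,t))}\lesssim t^{n/p_1-n/p}\|\mathcal N\|_p\to0\qquad(t\to\infty).\tag{2.2}$$
The translates $v_s=v(\cdot,\cdot+s)$ satisfy
$$\|Nv_s\|_p+s\|N\nabla v_s\|_p\lesssim\|Nv\|_p,\qquad\|N\nabla u_s\|_p+s^2\|N\nabla w_s\|_p\lesssim\|N\nabla u\|_p.\tag{2.3}$$
Indeed, their Whitney averages at heights $\ge s$ are bounded by $C\mathcal N$. At smaller heights, and over $\mathbb B(x,s)$, they are bounded by $C\mathcal M_2(1_{\mathbb B(x,2s)}\sup_{s\le t\le3s}\Xi)$, which (2.1) controls in $L^{p_1}$.

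## 3. Proof of Theorem 2

Put $\theta_\sigma=\sigma^{-n}\theta(\cdot/\sigma)$ and $[f](x)=(\operatorname{av}_{\mathbb B(x,2\sigma)}|f|^2)^{1/2}$. The first lemma says that, up to a Carleson error, $\mathsf B$ acts weakly like a slowly varying elliptic matrix. Its proof combines (F1) with the corrector and div–curl argument of Murat and Tartar.

**Lemma 4.** *Let $\mathsf B$ be elliptic. There are matrices $\mathsf B_\sigma(x)$ and a function $\omega(x,\sigma)$ such that $\omega^2\,dx\,d\sigma/\sigma$ is a Carleson measure of norm $\lesssim1$, $\alpha:=[\omega]\lesssim1$, and*
$$|\mathsf B_\sigma|\lesssim1,\qquad|\sigma\nabla_x\mathsf B_\sigma|\lesssim\alpha,\qquad\operatorname{Re}\mathsf B_\sigma\ge c-C\alpha .$$
*Moreover, if $\theta$ is smooth and supported in $\overline{\mathbb B}_1$, $f\in X^2$ and $D\mathsf Bf\in L^2$, then*
$$|\theta_\sigma*(\mathsf Bf)-\mathsf B_\sigma(\theta_\sigma*f)|\le C_\theta\,\alpha\,\big([f]+[\sigma D\mathsf Bf]\big).\tag{3.1}$$

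*Proof.* Let $R_\sigma$ and $R^0_\sigma$ be the resolvents of $D\mathsf B^*$ and $D$. Put $\mathcal P_\sigma=\frac12(R_\sigma+R_{-\sigma})$, define $\mathcal P^0_\sigma$ likewise, and let $\mathcal Q_\sigma=\sigma\nabla_x(1-\sigma^2\Delta_x)^{-1}$ act componentwise. We claim that
$$|\!|\!|\mathcal Q_\sigma\mathsf B^*\mathcal P_\sigma f|\!|\!|\lesssim\|f\|_2.\tag{3.2}$$
Apply (F1) to $D\oplus D$ and $\begin{pmatrix}I&\beta\\0&\mathsf B^*\end{pmatrix}$, which is elliptic if $\|\beta\|_\infty$ is small. The upper right entry of the resolvent is $(R^0_\sigma-1)\beta R_\sigma$. The difference of its values at $\sigma$ and $-\sigma$ is
$$(R^0_\sigma-R^0_{-\sigma})\beta\mathcal P_\sigma+(\mathcal P^0_\sigma-1)\beta(R_\sigma-R_{-\sigma}).$$
The sum and the second term satisfy quadratic estimates, so the first term does too. Now $(R^0_\sigma-R^0_{-\sigma})(k,0)=(0,2i\mathcal Q_\sigma k)$. Letting $\beta$ place a small multiple of one row of $\mathsf B^*$ in a $\perp$ slot, we obtain (3.2).

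By the off-diagonal bounds these operators act on the columns of the constant matrix $I$. Set
$$\Gamma=\mathcal P_\sigma I,\qquad Z=\mathsf B^*\Gamma,\qquad\gamma=\tfrac i2(R_\sigma-R_{-\sigma})I,\qquad\omega=|\gamma|+|\mathcal Q_\sigma Z|.$$
Then $[\Gamma]+[\omega]\lesssim1$, and
$$\sigma DZ=\gamma,\qquad I=\Gamma+\sigma D\mathsf B^*\gamma.\tag{3.3}$$
For the Carleson bound over a cube $R$, split $I=1_{2R}I+1_{(2R)^c}I$. Use (F1) and (3.2) on the first part, and off-diagonal decay on the second.

Fix an even $\varphi\ge0$ in $C_c^\infty(\mathbb B_1)$ with integral 1, and put $\mathsf B_\sigma=(\varphi_\sigma*Z)^*$. To check the estimates, normalize $x=0$, $\sigma=1$, and let $Z_0=\int\varphi Z$. We have
$$\Big|\int(Z-Z_0)\chi\Big|\lesssim\alpha\|\chi\|_{H^1}\qquad(\chi\in H^1_0(\mathbb B_1)).\tag{3.4}$$
Indeed, Bogovskiĭ's operator gives $\chi-\varphi\int\chi=\operatorname{div}k$ with $\|k\|_{H^2_0(\mathbb B_1)}\lesssim\|\chi\|_{H^1}$, and the integral equals $-\int\mathcal Q_1Z\cdot(1-\Delta_x)k$. In particular $|\nabla_x\mathsf B_\sigma|\lesssim\alpha$.

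Let $\xi$ be a constant unit vector. By (3.3) and integration by parts,
$$\langle Z_0\xi,\xi\rangle=\int\varphi\langle\mathsf B^*\Gamma\xi,\Gamma\xi\rangle+O(\alpha),\qquad\int\varphi\,\Gamma\xi=\xi+O(\alpha).$$
Ellipticity and Jensen's inequality give $\operatorname{Re}\mathsf B_\sigma\ge c-C\alpha$.

For (3.1), normalize $[f]+[D\mathsf Bf]=1$. On $\mathbb B_1$ we can write $f=D\psi$ with $\|\psi\|_{H^1(\mathbb B_1)}\lesssim1$. By (3.3),
$$\int\theta\langle\mathsf Bf,\xi\rangle=\int\theta\langle f,Z\xi\rangle+\int\langle D(\theta\mathsf Bf),\mathsf B^*\gamma\xi\rangle,$$
and the last term is $O(\alpha)$. Finally, by (3.3) and (3.4),
$$\int\theta\langle f,(Z-Z_0)\xi\rangle=\int\langle\theta\psi,\gamma\xi\rangle-\int\langle(D\theta-\theta D)\psi,(Z-Z_0)\xi\rangle=O(\alpha).\qquad∎$$

**Proposition 5.** *For $p$ near 2, and $h\in\mathcal H^p$ and $W$ as in (F2), we have $\|h\|_p\lesssim\|N\partial_tW\|_p$.*

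*Proof.* First let $p=2$ and $\|h\|_2=1$. Put
$$v=\partial_tW,\qquad\nu=\|Nv\|_2\lesssim1,\qquad\Phi=\nabla_Mv,\qquad\Theta=\hat M\Phi.$$
Then $\partial_t\Phi=-D\Theta$ and $\Theta_\perp=\partial_tv$. The functional calculus gives $|\!|\!|t^{k+1}\partial_t^k\nabla v|\!|\!|\approx1$ for each $k\geq 0$. The case $k=1$ and Caccioppoli's inequality give $|\!|\!|t\partial_tv|\!|\!|\gtrsim1$. We must show $\nu\gtrsim1$.

Fix a large $K$. Let $t=\kappa\sigma$ with $1/K\le\kappa\le K$, and let $\Psi=\sum_{k\le2}|t^{k+1}\partial_t^k\nabla v(\cdot,t)|$. Lemma 4 with $\mathsf B=\hat M$ gives
$$\theta_\sigma*t^{k+1}\partial_t^k\Theta=\mathsf B_\sigma(\theta_\sigma*t^{k+1}\partial_t^k\Phi)+O_K(\alpha[\Psi]),\qquad k=0,1.\tag{3.5}$$
By Fubini, $\|\alpha f\|_2=\|\omega[f]\|_2$. Hence Carleson's lemma and (2.1) give
$$|\!|\!|\alpha[\Psi]|\!|\!|+|\!|\!|\alpha(|v|+\Psi)|\!|\!|\le C_K\nu.\tag{3.6}$$
Below, $\epsilon$ denotes any quantity of the form $CK^{-1}\log K+C_K\nu$.

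*Step 1.* Let $t=\sigma/K$. Since $\Phi(t)=\Phi(\sigma)+\int_t^\sigma D\Theta(s)\,ds$,
$$\|\sigma\theta_\sigma*\Phi(t)\|_2\lesssim\|\sigma\Phi(\sigma)\|_2+\int_{\sigma/K}^\sigma\|s\Theta(s)\|_2\frac{ds}s .$$
Together with (3.5) and (3.6), this gives, for any $\theta$ as in Lemma 4,
$$|\!|\!|\sigma\theta_\sigma*\Phi(t)|\!|\!|\lesssim\log K,\qquad|\!|\!|\theta_\sigma*t\Theta(t)|\!|\!|\le\epsilon.\tag{3.7}$$

*Step 2.* From now on $\theta\in C_c^\infty(\mathbb B_{1/2})$ is real and radial, has mean zero, and satisfies $\int_0^\infty\hat\theta(s\xi)^2ds/s=1$. Define $\varphi$ by
$$\hat\varphi(\xi)=\int_1^\infty\hat\theta(s\xi)^2\frac{ds}s=1-\int_0^1\hat\theta(s\xi)^2\frac{ds}s.$$
It is smooth and supported in $\overline{\mathbb B}_1$. Keep $t=\sigma/K$ and let $\tilde v=v-t\partial_tv$. With $L^2(\mathbb R^n)$ pairings,
$$\sigma\frac d{d\sigma}\langle\varphi_\sigma*\tilde v,\tilde v\rangle=-\|\theta_\sigma*\tilde v\|_2^2-2\operatorname{Re}\langle\varphi_\sigma*t^2\partial_t\Theta,(\tilde v,0)\rangle.$$
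By (3.5), $\varphi_\sigma*t^2\partial_t\Theta=-\mathsf B_\sigma\,tD(\varphi_\sigma*t\Theta)+O_K(\alpha[\Psi])$. After integration by parts, the last pairing is therefore at most
$$C\|\varphi_\sigma*t\Theta\|_2\big(\|t\nabla_x\tilde v\|_2+\|\alpha\tilde v\|_2\big)+C_K\|\Psi\|_2\|\alpha\tilde v\|_2 .$$
Integrate in $d\sigma/\sigma$, using (3.6), (3.7) and $\sup_t\|\tilde v\|_2\lesssim\nu$. We get $|\!|\!|\theta_\sigma*\tilde v|\!|\!|^2\le\epsilon$. By (3.7) again,
$$|\!|\!|\theta_\sigma*v(\sigma/K)|\!|\!|^2\le\epsilon.\tag{3.8}$$

*Step 3.* For fixed $\sigma$, the equation gives
$$\frac d{dt}\operatorname{Re}\langle\theta_\sigma*\Phi_\perp,\theta_\sigma*v\rangle=\operatorname{Re}\langle\theta_\sigma*\Theta,\theta_\sigma*\Phi\rangle .$$
For $\sigma/K\le t\le K\sigma$, (3.5) and the lower bound for $\operatorname{Re}\mathsf B_\sigma$ show that the right side is at least
$$c\|\theta_\sigma*\partial_tv\|_2^2-C_Kt^{-2}\|\alpha[\Psi]\|_2^2.$$
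Integrate over these $t$ and then in $d\sigma$. By (3.7) and (3.8), the endpoint $t=\sigma/K$ contributes at most $\epsilon^{1/2}\log K$. Since $\|\theta_\sigma*v\|_2\lesssim\sigma\|\nabla_xv\|_2$, the endpoint $t=K\sigma$ contributes $O(K^{-2})$. Hence
$$\int_0^\infty\!\!\int_{t/K}^{Kt}\|\theta_\sigma*\partial_tv(t)\|_2^2\,d\sigma\,dt\le\epsilon^{1/2}\log K.\tag{3.9}$$

*Step 4.* We have
$$1\lesssim|\!|\!|t\partial_tv|\!|\!|^2=\iint\|\theta_\sigma*t\partial_tv(t)\|_2^2\,\frac{d\sigma}\sigma\frac{dt}t .$$
Let $1/K<\delta<1$ and split the integral.

* The range $\sigma<\delta t$ contributes $\lesssim\delta^2|\!|\!|t^2\nabla_x\partial_tv|\!|\!|^2\lesssim\delta^2$.
* The range $\delta t<\sigma<Kt$ contributes at most $\delta^{-1}\epsilon^{1/2}\log K$, by (3.9).
* The range $\sigma>Kt$ contributes $\int\langle\varphi_{Kt}*t\partial_tv,t\partial_tv\rangle\,dt/t\le\epsilon$, by (3.7).

Choosing $\delta$ small and then $K$ large gives $\nu\gtrsim1$.

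*Other exponents.* Let $\mathcal X$ be the separable Banach space of sequences in $L^2(\mathbb B_2\times(1,4))$ that converge as $k\to\pm\infty$, with the supremum norm. Put $\mathcal Vh(x)=(v(x+2^k\cdot,2^k\cdot))_{k\in\mathbb Z}$. Then $\|\mathcal Vh\|_{L^p(\mathcal X)}\approx\|Nv\|_p\lesssim\|h\|_p$. Here the sequence converges for a.e. $x$: this follows from Lebesgue differentiation for the dense set of $h=e^{-sD\hat M}h_0$, $h_0\in\mathcal H^2\cap\mathcal H^p$, and then from the maximal bound in general. Thus $\mathcal V:\mathcal H^p\to L^p(\mathcal X)$ is bounded near $p=2$ and bounded below at $p=2$. Apply (F3). ∎

*Proof of Theorem 2.* Assume $Nv\in L^p$. For $0<s<R$, the function $W=-\int_s^Rv_r\,dr$ is a solution, and $N\nabla W\in L^p$ by (2.3). Since $\partial_tW=v_s-v_R$, Proposition 5, (F2) and (2.3) give
$$\|S(t\nabla(v_s-v_R))\|_p\lesssim\|Nv\|_p .$$
Let $s\to0$ and $R\to\infty$, using (2.2) and Fatou's lemma. ∎

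## 4. A second-order system and its Rellich current

Let $b=a^{-1}$. After multiplying $a$ by a constant, we may assume $|b|\le\Lambda^{-1}$. For $W=(u,V)$ put
$$\phi=\partial_tV,\qquad P=A\nabla u+(b\phi,0),\qquad Q=B^*\nabla V,$$
and consider the system
$$\operatorname{div}P=0,\qquad\operatorname{div}Q=0.\tag{4.1}$$
This is $L_MW=0$ for an elliptic block triangular matrix $M$. It implies $aL_Au=\partial_t^2V$, so $u$ solves (1.1).

From now on $\mathcal H^p\subset X^p\times X^p$ is the space of (F2) for this system. Its elements are
$$\mathbf h=(g,h),\qquad g=(P_\perp,\nabla_xu)|_{t=0},\qquad h=\nabla_{B^*}V|_{t=0}.$$
Define two surjections $X^p\times X^p\to X^p$ by
$$\mathcal R\mathbf h=g,\qquad\mathcal D\mathbf h=g-\big(b(\widehat{B^*}h)_\perp,0\big).$$
For solutions, $\mathcal D\mathbf h=\nabla_Au|_{t=0}$.

**Lemma 6.** *If $\mathcal D:\mathcal H^p\to X^p$ is invertible, then $(D)_p$ is well posed, with $C_p\lesssim\|\mathcal D^{-1}\|$.*

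*Proof.* Existence and the estimates follow from (F2). Let $\mathcal Sf$ be the gradient of the solution so constructed. The map $\mathcal S:X^p\to L^2_{loc}$ is linear and bounded, hence weakly continuous.

Let $u$ be any solution of (1.1) with $N\nabla u\in L^p$ and datum $f$. Put $w=aL_Au$ and $f_s=\nabla_Au(\cdot,s)$. The pair
$$\Big(u_s-2u_{s+R}+u_{s+2R},\ \int_0^R\!\!\int_0^Rw_{s+r+r'}\,dr\,dr'\Big)$$
solves (4.1). By (2.3) it belongs to the class in (F2). Therefore
$$\nabla(u_s-2u_{s+R}+u_{s+2R})=\mathcal S(f_s-2f_{s+R}+f_{s+2R}).$$
As $R\to\infty$, (2.2) shows that $\nabla u_R\to0$ locally and $f_R\rightharpoonup0$ in $L^p$. So $\nabla u_s=\mathcal Sf_s$. Letting $s\to0$ gives $\nabla u=\mathcal Sf$. ∎

**For the rest of §4 and in §5, $B=A$ and $b=b^*$.** Write $|\phi|_b^2=\langle b\phi,\phi\rangle$. The form
$$\mathfrak s(W,W')=\langle P,\nabla V'\rangle+\langle Q,\nabla u'\rangle=\langle\nabla V,P'\rangle+\langle\nabla u,Q'\rangle$$
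is Hermitian. Define a vector field $J=J(W,W')$ by
$$J_i=\delta_{i\perp}\mathfrak s-\langle P_i,\phi'\rangle-\langle Q_i,\partial_tu'\rangle-\langle\phi,P_i'\rangle-\langle\partial_tu,Q_i'\rangle .$$
If $W$ and $W'$ solve (4.1), then
$$\operatorname{div}J=\partial_t\mathfrak s-\mathfrak s(W,\partial_tW')-\mathfrak s(\partial_tW,W')=0.$$
With $\mathsf n\xi=(-\xi_\perp,\xi_\parallel)$, the boundary value of the normal component is
$$J_\perp=\langle\mathsf n\hat A\mathcal D\mathbf h,h'\rangle+\langle\mathsf n\widehat{A^*}h,\mathcal R\mathbf h'\rangle.\tag{4.2}$$
Let $\mathcal J(\mathbf h,\mathbf h')$ be the integral of (4.2) over $\mathbb R^n$, for $\mathbf h\in X^p\times X^p$ and $\mathbf h'\in X^q\times X^q$, where $1/p+1/q=1$.

**Lemma 7.** *$\mathcal J$ is a perfect pairing. The spaces $\mathcal H^p$ and $\mathcal H^q$ are each other's annihilators, and so are $\ker\mathcal D$ and $\ker\mathcal R$. Consequently $\mathcal D:\mathcal H^p\to X^p$ is invertible if and only if $\mathcal R:\mathcal H^q\to X^q$ is, with comparable norms of the inverses.*

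*Proof.* We have $\hat M\mathbf h=(\hat A\mathcal D\mathbf h,\widehat{A^*}h)$. For any elliptic $\mathsf B$, the operator $\mathbb P\mathsf B$ is invertible on $X^2$ by accretivity, and on $X^p$ by (F3). Taking $\mathsf B=\hat M$ shows that the pairing is perfect. Taking $\mathsf B=\hat A$ in (4.2) gives the claim about the kernels.

Since $\operatorname{div}J=0$ and $J\to0$ in $L^1(dx)$ as $|t|\to\infty$, $\mathcal J$ vanishes on $\mathcal H^2\times\mathcal H^2$ and on $\mathcal H^2_-\times\mathcal H^2_-$. By density the same holds for the exponents $(p,q)$. If $\mathbf h$ annihilates $\mathcal H^q$, its component in $\mathcal H^p_-$ therefore annihilates everything, and so is zero.

The two invertibility statements say that $\mathcal H^p\oplus\ker\mathcal D$, respectively $\mathcal H^q\oplus\ker\mathcal R$, is the whole space. These are equivalent by duality. ∎

## 5. The estimate below 2

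**Proposition 8.** *For $q<2$ near 2 and $\mathbf h=(g,h)\in\mathcal H^q$,*
$$\|\mathbf h\|_q\le\frac C{2-q}\|g\|_q .$$

Throughout this section, $Y=(\nabla u,\phi)$ and $J=J(W,W)$. Put $T_r=\mathbb B_r\times(0,r)$ and $U_r=\mathbb B_r\times(-\infty,r)$.

A *bump at $(x,r)$* is a smooth function $\eta$, supported in $\mathbb B(x,3r)$, with $0\le\eta\le1$ and $|\nabla\eta|\le C_n/r$. Let $\eta_{x,r}$ be the translates and dilates of one bump, equal to 1 on $\mathbb B(x,2r)$. Fix a smooth cutoff $0\le\chi(t)\le1$, equal to 1 for $t\le2$ and supported in $t<3$. For a bump at $(0,1)$, define the flux
$$\mu_W(\eta)=-\iint_{t>0}J\cdot\nabla(\eta\chi).$$

### 5.1. Solutions with zero data

A *null solution* is a solution $W\in H^1(T_7)$ of (4.1) with $u=0$ on the base and $P_\perp=0$ there in the weak sense.

The next proof uses translations into the domain, in the manner of Nirenberg and Savaré [Sa].

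**Lemma 9.** *If $W$ is a null solution, then $\mu_W(\eta)\ge0$ for every bump at $(0,1)$. Moreover, for $0<\tau\le1$,*
$$\frac1\tau\int_0^\tau\!\!\int_{\mathbb B_1}|Y|^2\lesssim\mu_W(\eta_{0,1})+\tau^{1/2}\iint_{T_7}|Y|^2 .\tag{5.1}$$

*Proof.* Extend $u$, $\phi$ and $P$ by zero to $t<0$. Then $u\in H^1(U_7)$ and $\operatorname{div}P=0$ in $U_7$. Let $\partial^\tau f=(f(\cdot,t+\tau)-f)/\tau$ and $\mathcal E=\iint_{T_6}|\nabla W|^2$.

Let $\zeta\ge0$ be a product cutoff supported in $U_5$ and independent of $t$ for $t\le2$. Test $\operatorname{div}P=0$ with $\zeta\partial^\tau V$, and test $L_{A^*}\partial^\tau V=0$ with $\zeta u$:
$$\iint_{t>0}\zeta\langle A\nabla u,\nabla\partial^\tau V\rangle+\zeta\langle b\phi,\partial^\tau\phi\rangle+\langle P,\nabla\zeta\otimes\partial^\tau V\rangle=0,$$
$$\iint_{t>0}\zeta\langle A\nabla u,\nabla\partial^\tau V\rangle+\langle\nabla\zeta\otimes u,\partial^\tau Q\rangle=0 .$$
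Subtract, and use $\tau|\partial^\tau\phi|_b^2=\partial^\tau|\phi|_b^2-2\operatorname{Re}\langle b\phi,\partial^\tau\phi\rangle$. For $I_\tau:=\tau\iint_{\mathbb R^{n+1}}\zeta|\partial^\tau\phi|_b^2$ we obtain
$$I_\tau=\iint_{t>0}-(\partial^{-\tau}\zeta)|\phi|_b^2+2\operatorname{Re}\langle P,\nabla\zeta\otimes\partial^\tau V\rangle+2\operatorname{Re}\langle Q,\partial^{-\tau}(\nabla\zeta\otimes u)\rangle.\tag{5.2}$$
Testing $\operatorname{div}Q=0$ with $u\,\partial_t\zeta$ gives $\iint\langle Q,\nabla\partial_t\zeta\otimes u\rangle=-\iint\partial_t\zeta\,\langle Q,\nabla u\rangle$. Also $\mathfrak s(W,W)=|\phi|_b^2+2\operatorname{Re}\langle Q,\nabla u\rangle$. Letting $\tau\to0$ in (5.2), we find
$$\lim_{\tau\to0}I_\tau=-\iint_{t>0}J\cdot\nabla\zeta.\tag{5.3}$$
Since $I_\tau\ge0$, this proves $\mu_W(\eta)\ge0$.

We next estimate the rate in (5.3). Caccioppoli's inequality for the equation $\operatorname{div}\partial^\tau P=0$ gives
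$$\|\partial^\tau Y\|^2_{L^2(U_r)}\lesssim\|\partial^\tau\phi\|^2_{L^2(U_{r+1})}+\mathcal E,\qquad r=1,3.\tag{5.4}$$
The right side of (5.2) is $O(\mathcal E)$. Taking $\zeta=1$ on $U_4$, we deduce
$$\|Y(\cdot,\cdot+s)-Y\|^2_{L^2(U_3)}\lesssim s\,\mathcal E\qquad(0<s\le1).$$
Now take $\zeta=\eta_{0,1}\chi$. A difference quotient is an average of translates of the derivative. So each difference quotient on the right of (5.2) is within $O((\tau\mathcal E)^{1/2})$ of its limit in $L^2(T_3)$, except that $\partial^{-\tau}\zeta-\partial_t\zeta=O(\tau)$ uniformly. Hence
$$|I_\tau-\mu_W(\eta_{0,1})|\lesssim\tau^{1/2}\mathcal E.$$
Since $Y=0$ for $t<0$, (5.4) now yields
$$\frac1\tau\int_0^\tau\!\!\int_{\mathbb B_1}|Y|^2\le\tau\|\partial^\tau Y\|^2_{L^2(U_1)}\lesssim\mu_W(\eta_{0,1})+\tau^{1/2}\mathcal E.\tag{5.5}$$

It remains to replace $\mathcal E$ by $\iint_{T_7}|Y|^2$. The argument so far used only $T_6$. Subtracting from $V$ a $t$-independent solution $V_0$ of $L_{A^*}V_0=0$ in $T_6$ does not change $Y$. By (5.3) it does not change $\mu_W$ either.

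Let $\bar V=\int_1^2V\,dt$ and $L_\parallel=-\operatorname{div}_x(A^*)_{\parallel\parallel}\nabla_x$. Choose $V_0\in\bar V+H^1_0(\mathbb B_6)$ with $L_\parallel V_0=0$. We have
$$L_\parallel\bar V=\int_1^2\operatorname{div}_x\big((A^*)_{\parallel\perp}\phi\big)+(A^*\nabla\phi)_\perp\,dt,$$
and Caccioppoli's inequality gives $\|t\nabla\phi\|_{L^2(T_6)}\lesssim\|\phi\|_{L^2(T_7)}$. Hence $\|\nabla_x(\bar V-V_0)\|_{L^2(\mathbb B_6)}\lesssim\|\phi\|_{L^2(T_7)}$. Hardy's inequality gives $\|\nabla_x(V-\bar V)\|_{L^2(T_6)}\lesssim\|t\nabla\phi\|_{L^2(T_6)}$. So (5.5), applied to $(u,V-V_0)$, gives (5.1). ∎

### 5.2. General data

By density we may assume $\mathbf h\in\mathcal H^q\cap\mathcal H^2$. Then $\nabla W\in C([0,\infty);L^2)$. The function $j=J_\perp|_{t=0}$ is real and integrable, and
$$\int j=0,\qquad\mu_W(\eta)=\int\eta j.$$
Let $\rho=\frac{2n+1}{n+1}$, so that $\frac{2n}{n+1}<\rho<2$, and keep $q$ bounded away from $\rho$. Set
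$$G=\mathcal M_\rho g,\qquad H=\mathcal M_\rho(N'\nabla W),\qquad E=G(G+H).$$
Then $E$ is lower semicontinuous, and
$$\|E\|_{q/2}\lesssim\|g\|_q\|\mathbf h\|_q.\tag{5.6}$$

**Lemma 10.** *Let $E_{x,r}=\inf_{\mathbb B(x,20r)}E$. For every bump $\eta$ at $(x,r)$ and $0<\tau\le1$,*
$$r^{-n}\int\eta j\ge-CE_{x,r},\tag{5.7}$$
$$\operatorname{av}_{\mathbb B(x,r)\times(0,\tau r)}|Y|^2\le Cr^{-n}\!\int\eta_{x,r}\,j+C'\tau^{-1}E_{x,r}+C'\tau^{1/2}\operatorname{av}_{\mathbb B(x,7r)\times(0,7r)}|Y|^2.\tag{5.8}$$

*Proof.* Rescale to $(x,r)=(0,1)$. We construct a solution $W^1$ such that $W-W^1$ is a null solution and $\|\nabla W^1\|_{L^2}\lesssim\|g\|_{L^\rho(\mathbb B_8)}$.

Work in $\dot H^1(\mathbb R^{n+1}_+)$ modulo constants. By Lax–Milgram, $\dot H^1=\dot H^1_0\oplus\mathcal K$, where $\mathcal K=\ker L_{A^*}$. For $\psi\in\mathcal K$, the inequalities of Hardy and Caccioppoli give
$$\|\nabla\psi\|_2\le2\|t\nabla\partial_t\psi\|_2\lesssim\|\partial_t\psi\|_2 .$$
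Thus $\iint\langle b\,\partial_t\cdot,\partial_t\cdot\rangle$ is coercive on $\mathcal K$.

Extend $g_\perp|_{\mathbb B_7}$ to a function $\tilde g$ of mean zero supported in $\mathbb B_8$. Choose $u^1\in\dot H^1$ whose trace has gradient $g_\parallel$ on $\mathbb B_7$. Since $\rho>\frac{2n}{n+1}$, the Sobolev embeddings allow this with $\|\tilde g\|_{\dot H^{-1/2}}+\|\nabla u^1\|_2\lesssim\|g\|_{L^\rho(\mathbb B_8)}$. By coercivity there is $V^1\in\mathcal K$ with
$$\iint\langle A\nabla u^1,\nabla\psi\rangle+\langle b\,\partial_tV^1,\partial_t\psi\rangle=-\int\langle\tilde g,\psi\rangle\qquad(\psi\in\mathcal K).$$
Adding an element of $\dot H^1_0$ to $u^1$ does not affect this identity. By Lax–Milgram, we can choose that element so that the identity also holds for $\psi\in\dot H^1_0$, and hence for all $\psi$. After adjusting a constant, $W^1=(u^1,V^1)$ is as required.

We also have $\|\nabla W\|_{L^2(T_7)}\lesssim\inf_{\mathbb B_{20}}H$. Indeed, the Whitney boxes meeting $T_7$ on which the $L^2$ mean of $\nabla W$ exceeds $C\lambda$ have total volume $\lesssim|\mathbb B_C\cap\{N'\nabla W>\lambda\}|^{1+1/n}$. Integrate against $\lambda\,d\lambda$, using Chebyshev's inequality and $\rho(1+1/n)>2$.

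Since $J$ is quadratic in $\nabla W$, it follows that $|\mu_W(\eta)-\mu_{W-W^1}(\eta)|\lesssim E_{0,1}$. Also $\|\nabla W^1\|_2^2\lesssim E_{0,1}$. Now apply Lemma 9 to $W-W^1$. ∎

### 5.3. The maximal flux

Let
$$j^*(z)=\sup_{|x-z|<r}r^{-n}\int\eta_{x,r}\,j\ \ge0.$$
The next lemma is a one-sided maximal inequality of the kind found by Burkholder [Bu]. It is the step that requires $q<2$ strictly.

**Lemma 11.** $\|j^*\|_{q/2}\lesssim(2-q)^{-1}\|E\|_{q/2}$.

*Proof.* By (5.7), $j\ge-CE$ a.e. Fix $\lambda>0$ and let $\Omega=\{E>\lambda\}$. Take a Whitney partition of unity of $\Omega$ by bumps $\eta_i$ at $(x_i,r_i)$, where $10r_i=\operatorname{dist}(x_i,\Omega^c)$ and $\sum r_i^n\lesssim|\Omega|$. Note that $E_{x_i,r_i}\le\lambda$. By (5.7), for large $C_1$ the measure
$$\mathfrak m=1_{\Omega^c}\,j^+dx+\sum_i\Big(\int\eta_ij+C_1\lambda r_i^n\Big)\delta_{x_i}$$
is positive. Because $\int j=0$, its mass is
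$$\int_{\Omega^c}j^-+C_1\lambda\sum r_i^n\lesssim\int\min(E,\lambda).$$

Let $z\notin\Omega$, $|x-z|<r$ and $\eta=\eta_{x,r}$. If $\eta\eta_i\ne0$, then $10r_i\le|x_i-z|\le4r+3r_i$, so $r_i<r$ and $|x_i-z|<6r$. Apply (5.7) to the bump $\frac12(1-\eta)\eta_i$. This gives
$$\int\eta\eta_ij\le\int\eta_ij+C_1\lambda r_i^n.$$
Summing, $\int\eta j\le\mathfrak m(\mathbb B(z,6r))$. Thus $j^*\lesssim\mathcal M\mathfrak m$ outside $\Omega$, and the weak type $(1,1)$ inequality gives
$$|\{j^*>\lambda\}|\lesssim\lambda^{-1}\int\min(E,\lambda).$$
Integrate against $\lambda^{s-1}d\lambda$ with $s=q/2<1$, and use
$$\int_0^\infty\lambda^{s-2}\min(E,\lambda)\,d\lambda=\frac{E^s}{s(1-s)}.\tag{5.9}$$
Since $(2-q)^{-2/q}\lesssim(2-q)^{-1}$, the lemma follows. ∎

### 5.4. Proof of Proposition 8

We use the concave-function inequality of Burkholder and Gundy. If $f_R\ge0$ is supported in the dyadic cube $R$, and $0<s<1$, then
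$$\int\Big(\sum_Rf_R\Big)^s\le2\int\Big(\sum_R(\operatorname{av}_Rf_R)1_R\Big)^s.\tag{5.10}$$
To prove it, assume the sums are finite and call them $F$ and $F'$. Restrict both to the cubes not contained in $\{F'>\lambda\}$. The restricted sums have equal integrals. The second is at most $\min(F',\lambda)$, and the first equals $F$ on $\{F'\le\lambda\}$. So $\int\min(F,\lambda)\le2\int\min(F',\lambda)$, and (5.9) gives (5.10).

Let $K$ be a large power of 2 and $Z=j^*+KE$. For a dyadic cube $R$ of side $\ell$, put $r=\sqrt n\,\ell$ and
$$y_R=\operatorname{av}_{R\times(0,\ell/K)}|Y|^2,\qquad z_R=\inf_RZ,\qquad s_R=\int_{\ell/2K}^{7r}\operatorname{av}_R|t\partial_tY|^2\frac{dt}t .$$
The fundamental theorem of calculus and Cauchy–Schwarz give
$$\operatorname{av}_{R\times(0,7r)}|Y|^2\lesssim y_R+s_R\log K.$$
Apply (5.8) at the center of $R$, with $\tau r=\ell/K$:
$$y_R\lesssim z_R+K^{-1/2}\sum_{|k|\le C_n}\big(y_{R+k\ell}+s_{R+k\ell}\log K\big),\qquad k\in\mathbb Z^n.$$
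Write $c^\sharp_R=\sum_ke^{-|k|}c_{R+k\ell}$. We have $y_R^\sharp<\infty$, because $\mathbf h\in\mathcal H^2$. Apply $\sharp$ to the last inequality and absorb the $y$ term. For large $K$,
$$y_R\le\alpha_R+\beta_R,\qquad\alpha_R=Cz_R^\sharp,\qquad\beta_R=CK^{-1/2}(\log K)\,s_R^\sharp.\tag{5.11}$$

On $R$ we have $z_{R+k\ell}\lesssim(1+|k|)^{4n}\mathcal M_{1/4}Z$. So Lemma 11 and (5.6) give
$$\Big\|\sup_R\alpha_R1_R\Big\|_{q/2}\lesssim\|Z\|_{q/2}\le\frac{C_K}{2-q}\|g\|_q\|\mathbf h\|_q.\tag{5.12}$$
Next, a given height $t$ occurs in $s_R$ only when $t/C\le\ell\le2Kt$. Summing over these dyadic $\ell$,
$$\sum_\ell\ell^{-n}e^{-d/\ell}\lesssim\frac{(Kt)^{1/4}}{(t+d)^{n+1/4}}\qquad(d\ge0).$$
Hence
$$\sum_Rs_R^\sharp1_R\lesssim K^{1/4}\sum_{i\ge0}2^{-i(n+1/4)}S_{2^i}(t\partial_tY)^2 .$$
If $2n/q\le n+1/8$, then (F4) and (F2) yield
$$\Big\|\sum_R\beta_R1_R\Big\|_{q/2}\lesssim K^{-1/4}(\log K)\|\mathbf h\|_q^2.\tag{5.13}$$

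Define $f_R$, supported in $R$, as follows. On each dyadic subcube $R'\subset R$ of side $\ell'=\ell/K$, let it equal $\operatorname{av}_{R'\times(\ell'/2,\ell')}|Y|^2$. Then
$$\operatorname{av}_Rf_R\le2y_R,\qquad f_R\le2K^ny_R,\qquad\|NY\|_q^2\approx\Big\|\sup_Rf_R\Big\|_{q/2}.$$
If $\beta_R\le\alpha_R$, then $f_R\le4K^n\alpha_R$. Otherwise $\operatorname{av}_Rf_R\le4\beta_R$. Use (5.12) for the first family of cubes. For the second, bound the supremum by the sum and use (5.10) and (5.13). We obtain
$$\|NY\|_q^2\le\frac{C_K}{2-q}\|g\|_q\|\mathbf h\|_q+CK^{-1/4}(\log K)\|\mathbf h\|_q^2 .$$
Finally, $|\partial_tW|\le|Y|$, so Proposition 5 gives $\|\mathbf h\|_q\lesssim\|NY\|_q$. Fix $K$ large, independently of $q$, and absorb the last term. ∎

## 6. Proof of Theorem 1

**(a)** Let $q=p'<2$. Join $(A,b)$ to $(I,\beta I)$, where $\beta=\Lambda^{-1}$, by a line segment. Along it, Proposition 8 holds uniformly. By (F2), the projection $\chi^+$ identifies the spaces $\mathcal H^q$ of nearby coefficients. So, by the method of continuity, it suffices to show that $\mathcal R:\mathcal H^q\to X^q$ is onto for $(I,\beta I)$.

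In that case (4.1) has the solutions
$$\hat V=e^{-t|\xi|}\hat V_0,\qquad\hat u=\big(\hat u_0+\tfrac\beta2t|\xi|\hat V_0\big)e^{-t|\xi|},$$
with data $\hat g=\big(-|\xi|(\hat u_0+\tfrac\beta2\hat V_0),\ i\xi\hat u_0\big)$. Taking $\hat u_0,\hat V_0\in C_c^\infty(\mathbb R^n\setminus0)$ shows that the range is dense, and it is closed by Proposition 8.

Thus $\mathcal R$ is invertible for $(A,b)$, with $\|\mathcal R^{-1}\|\lesssim(2-q)^{-1}$. Lemmas 7 and 6 complete the proof.

**(b)** Let $\mathbf h\in\mathcal H^2$ and $f=\mathcal D\mathbf h$. Since $\langle A\nabla u,\nabla V\rangle=\langle\nabla u,Q\rangle$, formula (4.2) gives, at $t=0$,
$$j=|\phi|_b^2+2\operatorname{Re}\big(\langle g_\parallel,Q_\parallel\rangle-\langle g_\perp,\phi\rangle\big)=-|\phi|_b^2+2\operatorname{Re}\big(\langle f_\parallel,Q_\parallel\rangle-\langle f_\perp,\phi\rangle\big).$$
As $\int j=0$, we obtain the Rellich estimate that underlies [DKV] and [BM]:
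$$\|\phi\|_2^2\lesssim\min(\|f\|_2,\|g\|_2)\,\|\mathbf h\|_2 .$$
Take $v$ from the hypothesis with $\nabla_xv=\nabla_xV$ at $t=0$. The pair $(v,0)$ solves (4.1), so Lemma 7 gives $\int\langle Q_\parallel,\nabla_xV\rangle=\int\langle\phi,(A\nabla v)_\perp\rangle$. Hence
$$\|h\|_2^2\lesssim\operatorname{Re}\int\langle Q,\nabla V\rangle\lesssim\|\phi\|_2\|h\|_2 .$$
So $\|\mathbf h\|_2\lesssim\|\phi\|_2+\min(\|f\|_2,\|g\|_2)$. With the Rellich estimate, both $\mathcal D$ and $\mathcal R$ are bounded below on $\mathcal H^2$.

Therefore $\mathcal H^2+\ker\mathcal D$ is closed, and its annihilator $\mathcal H^2\cap\ker\mathcal R$ is zero. So $\mathcal D$ is invertible for $p=2$, and by (F3) for nearby $p$. Apply Lemma 6.

**(c)** Both $\mathcal D$ and the projection onto $\mathcal H^p$ depend continuously on $(A,B,a)$. Hence invertibility of $\mathcal D:\mathcal H^p\to X^p$ is an open condition. Lemma 6 does not use self-adjointness, so it applies. ∎

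## 7. Proof of Theorem 3

Write $X=(x,t)\in\mathbb R^2_+$. Suppose (1.1) has a nonzero solution $u$, homogeneous of degree $1+\mu$ with $\operatorname{Re}\mu=-1/p$, such that
$$|\nabla u|+|X||\partial_t\nabla u|\lesssim|X|^{-1/p},\qquad\nabla u(x,0)=0\quad(x\ne0).$$
Then $\|\nabla u(\cdot,s)\|_p$ is finite and independent of $s$. Also $N\nabla(u_s-u_R)\le C_{s,R}(1+|x|)^{-1-1/p}$, which lies in $L^p$. Well-posedness would bound $\|N\nabla(u_s-u_R)\|_p$ uniformly in $s$ and $R$, and Fatou's lemma would give $N\nabla u\in L^p$. This is impossible, since $N\nabla u$ is nonzero and homogeneous of degree $-1/p$. So it suffices to find such a $u$.

**(a)** We use a matrix from the family introduced in [KKPT]:
$$A\xi=\big(\xi_\perp-\operatorname{sgn}(x)\,\xi_\parallel,\ \ \xi_\parallel+\operatorname{sgn}(x)\,\xi_\perp\big).$$
Let $k$ be even in $x$ and smooth for $x\ge0$, $t>0$. Then $L_Ak$ equals the pointwise $-\Delta k$, provided $\partial_xk+\partial_tk=0$ at $x=0^+$. For $L_{A^*}$ the condition is $\partial_xk-\partial_tk=0$. Put
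$$v=\operatorname{Im}(|x|+it)^{-1/2},\qquad u=tv.$$
At $x=0^+$ we have $\partial_xv=\partial_tv=(2t)^{-3/2}$ and $\partial_xu=-\partial_tu=2^{-3/2}t^{-1/2}$. Hence $L_{A^*}v=0$ and $L_Au=-2\partial_tv$, so $L_{A^*}L_Au=0$. Since $v(x,0)=0$, this $u$ has the required properties with $p=2$.

**(b)** Write $t+ix=re^{i\vartheta}$ and let $b=1+k\operatorname{sgn}x$ with $k\in\mathbb C\setminus\mathbb R$. The function $u=r^{1+\mu}f(\vartheta)$ solves $\Delta b^{-1}\Delta u=0$ if
$$f''+(1+\mu)^2f=b\,\big(c_1e^{i(\mu-1)\vartheta}+c_2e^{-i(\mu-1)\vartheta}\big).$$
There is a $C^{1,1}$ solution with $f=f'=0$ at $\pm\pi/2$ exactly when the right side integrates to zero against $e^{\pm i(1+\mu)\vartheta}$. Put
$$\beta(s)=\int_{-\pi/2}^{\pi/2}b\,e^{is\vartheta}d\vartheta=\frac2s\Big(\sin\frac{\pi s}2+ik\big(1-\cos\frac{\pi s}2\big)\Big).$$
A nonzero pair $(c_1,c_2)$ exists when $\beta(2\mu)\beta(-2\mu)=\beta(2)\beta(-2)$, that is, when
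$$k^{-2}=\frac{4\mu^2-(1-\cos\pi\mu)^2}{\sin^2\pi\mu}.$$
For $\mu=-1/p+i\tau$ and $\tau\to+\infty$, the right side equals $1-(4+o(1))e^{-\pi\tau-i\pi/p}$. This is not real for large $\tau$, so it defines a nonreal $k$. Then $(1+k)/(1-k)$ is not real, so both values of $b$ lie in one open half-plane with 0 on its boundary. Hence a constant multiple $a$ of $b^{-1}$ is elliptic, and $u$ is as required. ∎
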